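\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\T}{^{\mathsf T}}

\begin{document}

\title{Jordan pairs and the classification of multi-field lattice equations of Adler--Yamilov type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three-dimensionally consistent lattice systems of Adler--Yamilov type whose two fields have any number of components, with no bound on the degree. Every regular system determines a Jordan pair and a Lax representation. When the pair is simple and of dimension at least two we find all the systems, assuming rotation invariance for the two vector series. They form three explicit families. One family depends on a normal matrix and contains matrix extensions of equation Q4.
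\end{abstract}

\section{Introduction}

Drinfeld's proposal \cite{Dr} to solve the Yang--Baxter (YB) equation in maps of sets has become, through the work of Veselov \cite{Ves}, a part of the theory of discrete integrable systems. Its counterpart for fields on the vertices of a lattice is three-dimensional consistency \cite{BS,Nij}. In this setting Adler, Bobenko and Suris classified scalar equations, the most general being Q4 \cite{ABS1,ABS3}, and quadrirational maps \cite{ABS2}. These results concern fields with one component and start from a bound on the degree.

The superposition formulae which Adler and Yamilov \cite{AY} found for systems of nonlinear Schr\"odinger type have the special shape
\begin{equation}
u_{(1,2)}=E(u,u_{(1)},v_{(2)};\beta_1,\beta_2),\qquad
v_{(1,2)}=F(v,v_{(2)},u_{(1)};\beta_2,\beta_1). \label{eq:AY}
\end{equation}
Papageorgiou and Tongas \cite{PT1} derived YB maps from such systems, among them the vector Schr\"odinger system
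\begin{equation}
u_{(1,2)}=u+\frac{(\beta_1-\beta_2)\,u_{(1)}}{1-u_{(1)}\cdot v_{(2)}},\qquad
v_{(1,2)}=v-\frac{(\beta_1-\beta_2)\,v_{(2)}}{1-u_{(1)}\cdot v_{(2)}}. \label{eq:vNLS}
\end{equation}
They asked for a classification of consistent two-field equations and proposed (\ref{eq:AY}) as the class to begin with. Later they showed that every consistent system (\ref{eq:AY}) defines a YB map, and that the equations of \cite{ABS1} lift to this class \cite{PT2}. Many two-field and matrix examples have been constructed, see e.g.\ \cite{Ad2,BS2,KNPT,Kels,KP,KT,Ts}. For partial differential equations more is known: Svinolupov \cite{Sv} proved that integrable multi-field Schr\"odinger systems correspond to Jordan pairs. Adler \cite{Ad1} obtained their superposition formulae. We know of no converse to his construction, and of no classification of systems (\ref{eq:AY}) with many components.

The present work gives such a classification. The functions $E$ and $F$ are arbitrary rational maps, subject to a regularity condition at $\beta_1=\beta_2$ which is stated in section \ref{sec2}. In section \ref{sec3} we prove that consistency forces a Jordan pair on the fields. Section \ref{sec4} presents three families of systems and the main result, Theorem \ref{thm:main}. It says that these families exhaust the systems whose pair is simple and of dimension at least two, the two vector series being assumed isotropic. The proof occupies sections \ref{sec5} and \ref{sec6}. In section \ref{sec7} we obtain the discrete analogue of Svinolupov's theorem and matrix versions of Q4. Section \ref{sec8} lists the cases that we do not treat.

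\section{Braid relation and Lax maps}
\label{sec2}

As in \cite{AY,PT1}, we regard (\ref{eq:AY}) as a transformation of a chain. Site $k$ carries $(u_k,v_k)\in\C^n\times\C^m$, and the edge $(k,k+1)$ carries a point $\alpha_k$ of an irreducible algebraic curve. The flip $\mathbb B_k$ exchanges $\alpha=\alpha_{k-1}$ with $\beta=\alpha_k$ and replaces $(x,y)=(u_k,v_k)$ by
\begin{equation}
\tilde x=A(u,v;\alpha,\beta)\,x,\qquad \tilde y=B(u,v;\alpha,\beta)\,y,
\qquad\text{where } u=u_{k-1},\ v=v_{k+1}. \label{eq:flip}
\end{equation}
The maps $A$ and $B$ need not be linear. The right-hand sides are rational in all arguments.

The system is \emph{consistent} if $\mathbb B_k^2=1$ and $\mathbb B_k\mathbb B_{k+1}\mathbb B_k=\mathbb B_{k+1}\mathbb B_k\mathbb B_{k+1}$. In that case $((u,y),(x,v))\mapsto((\tilde x,v),(u,\tilde y))$ is a unitary YB map \cite{PT2}. The system is \emph{regular} if, in a local coordinate at a generic point of the curve,
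\[
\tilde x=x+(\beta-\alpha)\,a(x,u,v;\alpha)+\dots,\qquad
\tilde y=y-(\beta-\alpha)\,b(y,u,v;\alpha)+\dots,
\]
where the matrices $\partial a/\partial u$ and $\partial b/\partial v$ are generically invertible. All the lattice systems of \cite{PT1} are regular. Reversing the chain and exchanging the two fields preserves both properties. We refer to this as \emph{duality}.

Fix a generic parameter $\lambda$. To a pair $(x,y)=(u_k,v_{k+1})$ with edge parameter $\alpha$ we attach the \emph{Lax maps}
\[
L_\alpha(x,y):\ w\mapsto A(w,y;\lambda,\alpha)\,x,\qquad
M_\alpha(x,y):\ w\mapsto B(x,w;\alpha,\lambda)\,y,
\]
in the spirit of \cite{BS,Nij}. Apply both sides of the braid relation to three edges with parameters $\lambda,\alpha,\beta$, and compare the values of $u$ at the second inner site. In the notation (\ref{eq:flip}) this gives
\begin{equation}
L_\beta(x,v)\circ L_\alpha(u,y)=L_\alpha(\tilde x,v)\circ L_\beta(u,\tilde y). \label{eq:ZC}
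\end{equation}
Dually, the maps $M$ satisfy the same relation with the order of the factors reversed. Unless stated otherwise we choose the local coordinate so that $\lambda=0$, and we omit the last argument of $a$ and $b$. Then
\begin{equation}
L_\alpha(x,y)w=x+\alpha\,a(x,w,y)+O(\alpha^2),\qquad
M_\alpha(x,y)w=y+\alpha\,b(y,x,w)+O(\alpha^2). \label{eq:exp}
\end{equation}
In particular the Lax maps are dominant.

A \emph{symmetry} is a pair of birational maps, one acting on $u$ and one on $v$, which commutes with the flips when it is applied at all sites. Let $g_\alpha$ be a holomorphic family of pairwise commuting symmetries. Applying $g_{\alpha_0}\cdots g_{\alpha_{k-1}}$ at site $k$ produces a new regular consistent system, the \emph{twist} by $g_\alpha$ (cf.\ \cite{KT}). It replaces $A$ by $g_\beta^{-1}A(u,g_\alpha g_\beta v;\alpha,\beta)\,g_\alpha$, and likewise $B$. Hence it replaces $L_\alpha(x,y)$ by
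\begin{equation}
g_\alpha^{-1}\,L_\alpha(g_0x,\,g_0g_\alpha y). \label{eq:twist}
\end{equation}
Two systems are \emph{equivalent} if they are related by birational changes of $u$ and of $v$, a local change of the parameter, and a twist.

\section{The Jordan pair of a consistent system}
\label{sec3}

A Jordan pair can be described as the pair $(\g_{-1},\g_1)$ in a graded Lie algebra $\g=\g_{-1}\oplus\g_0\oplus\g_1$, with the triple products $[[\cdot,\cdot],\cdot]$; see \cite{Loos,Ber1}. One may assume that the grading is given by $\operatorname{ad}D$ with $D\in\g_0$. Let $G$ be the group of automorphisms of $\g$ that preserve the adjoint orbit of $D$. It acts birationally on $u\in\g_{-1}$ and on $v\in\g_1$, these spaces being the open cells of two homogeneous spaces $X^+$ and $X^-$.

For $x\in\g_{-1}$ and $y\in\g_1$ we write $e^x$ and $e^y$ for the elements of the corresponding unipotent subgroups that act by $u\mapsto u+x$ and $v\mapsto v+y$. We write $t^D$ for the dilation $(u,v)\mapsto(tu,v/t)$. The \emph{quasi-inverses} are $u^v=e^{-v}(u)$ and $v^u=e^{-u}(v)$. For rectangular matrices $u^v=u(1-vu)^{-1}$.

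Consider now any regular consistent system. The terms of first order in $\beta$ in (\ref{eq:ZC}) give
\begin{equation}
a\big(x,L_\alpha(u,y)w,v\big)=dL_\alpha(x',v)_u\;a\big(u,w,M_\alpha(u,y)v\big)+c. \label{eq:S}
\end{equation}
Here $x'=A(u,v;\alpha,0)x$, so that $L_\alpha(x',v)u=x$, and $c$ does not depend on $w$.

The map $a(x,\cdot,v)$ is a chart, so it defines a flat affine connection on $\C^n$. By (\ref{eq:S}) the pull-back of this connection under $L=L_\alpha(u,y)$ does not depend on $x$. Hence neither does the connection, and we call it $\nabla^v$. With $M=M_\alpha(u,y)$, equation (\ref{eq:S}) then says that $L^*\nabla^v=\nabla^{Mv}$. Dually, $b$ defines flat connections $\nabla^u$ on $\C^m$ with $M^*\nabla^w=\nabla^{Lw}$.

Two families of affine structures of this kind are the starting point of Bertram's geometric description of Jordan pairs \cite{Ber2}. Here the Jordan identities have to be derived. Combine the two families into one connection $\nabla$ on $\C^n\times\C^m$ whose mixed Christoffel symbols vanish. Then every local branch of
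\[
\Phi_\alpha(x,y)=\big(L_\alpha(x,y),\,M_\alpha(x,y)^{-1}\big)
\]
preserves $\nabla$.

Let $\mathcal O$ be the Zariski open set where $\nabla$ is holomorphic. By a \emph{Killing field} we mean a local field $\xi(u)\partial_u+\eta(v)\partial_v$ that preserves $\nabla$. Its second derivatives are linear functions of its $1$-jet, with coefficients holomorphic on $\mathcal O$. Integrating along rays, we see that it is determined by its $1$-jet at a point and extends to any ball in $\mathcal O$ containing that point. So the Killing fields on a ball form a finite-dimensional Lie algebra $\g$, and the set of $1$-jets of Killing fields is closed over $\mathcal O$.

If $\delta$ is a derivation in the parameters $x,y,\alpha$, then
\begin{equation}
\Phi^{-1}\delta\Phi=\big((dL)^{-1}\delta L,\ -\delta M\circ M^{-1}\big) \label{eq:kill}
\end{equation}
is a Killing field. Take $\delta=\alpha(\partial_\alpha+k\cdot\partial_x)$ with $k\in\C^n$, and consider the $1$-jet of (\ref{eq:kill}) at $(u,Mv)$. By (\ref{eq:exp}) it converges, as $\alpha\to0$, to a jet at $(u,y)$. The first component of the limit is the jet of $(\partial_ua)^{-1}(a+k)$, where $a=a(x,u,y)$. The second has value $0$ and derivative $-1$.

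Choosing $k=-a(x,u,y)$, we obtain a Killing field $D$ which vanishes at the generic point $(u,y)$ and has linear part $\operatorname{diag}(1,-1)$ there. Varying $k$ and using duality, we see that the values of $\g$ at this point fill the tangent space.

The injective map which sends $\zeta\in\g$ to $(\zeta,\nabla\zeta)$ at this point commutes with the action of $D$, and $\nabla\zeta$ is block diagonal. Therefore $\operatorname{ad}D$ is semisimple with eigenvalues $-1,0,1$. Evaluation identifies $\g_{-1}$ with $\C^n$ and $\g_1$ with $\C^m$, and on these two subspaces $\nabla\zeta$ vanishes at the point. By closedness, the same holds with any point $(u_0,v_0)\in\mathcal O$ as base point.

Let $\hat u$ and $\hat v$ be affine coordinates for $\nabla^{v_0}$ and $\nabla^{u_0}$, centred at the base point. The flow of $D$ preserves these two structures, so $D=\hat u\,\partial_{\hat u}-\hat v\,\partial_{\hat v}$. Its eigenvectors are therefore polynomial fields of degree at most two. For a generic base point $\hat u$ and $\hat v$ are rational, being given by $a$ and $b$. By analytic continuation every Killing field is then the restriction of a rational field in $\g$, so $\Phi_\alpha(x,y)$ induces an automorphism of $\g$. It maps grading elements to grading elements. We have proved the following.

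\begin{thm}\label{thm:J}
For generic $\lambda$, a regular consistent system (\ref{eq:flip}) determines a Jordan pair $(\g_{-1},\g_1)$ of dimensions $(n,m)$. In the coordinates $\hat u\in\g_{-1}$, $\hat v\in\g_1$, the maps $L_\alpha(x,y)$ and $M_\alpha(x,y)^{-1}$ are the two actions of one element $\Phi_\alpha(x,y)\in G$. These elements satisfy the zero curvature equation (\ref{eq:ZC}).
\end{thm}

\section{Three families of consistent systems}
\label{sec4}

We verify consistency by the usual factorization argument \cite{Ves,PT2}. Suppose that some maps $\Phi_\alpha(x,y)$, depending on $\lambda$, satisfy (\ref{eq:ZC}) for all $\lambda$. Suppose also that any product of them determines the first argument of its leftmost factor and the second argument of its rightmost factor. Flips fix the outer values of a chain. So the product along two or three edges, with the order of the parameters given, determines both outer factors and hence all the fields. Consistency follows. In each case below, the two arguments are read off by setting $\lambda$ equal to the parameter of the factor concerned.

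\subsection{System $\mathcal S(\kappa)$}

For any Jordan pair and any $\kappa\in G$ put
\begin{equation}
\tilde x=x+(\alpha-\beta)\,(\kappa u)^v,\qquad
\tilde y=y-(\alpha-\beta)\,(\kappa^{-1}v)^u. \label{eq:Sch}
\end{equation}
For $\kappa=1$ this is the Jordan Schr\"odinger system of \cite{Ad1}, which includes (\ref{eq:vNLS}). Let $\Phi_\alpha(x,y)=e^x(\lambda-\alpha)^De^{-y}\kappa$. The Gauss decomposition reads $e^{-v}\kappa e^u=e^{f}h\,e^{-g}$, where $f=(\kappa u)^v$, $g=(\kappa^{-1}v)^u$ and $h$ fixes $D$. It gives
\[
\Phi_\beta(x,v)\Phi_\alpha(u,y)=e^{x+(\lambda-\beta)f}\,\big((\lambda-\alpha)(\lambda-\beta)\big)^D h\,e^{-y-(\lambda-\alpha)g}\,\kappa .
\]
So (\ref{eq:ZC}) is equivalent to (\ref{eq:Sch}). At $\lambda=\alpha$ the map $\Phi_\alpha(x,y)$ contracts $X^+$ to $x$, and its inverse contracts $X^-$ to $\kappa^{-1}y$. Hence the system is consistent, and it is clearly regular.

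\subsection{System $\mathcal H$}

Let $t^{D(u,v)}$ be the dilation with base point $(u,v)$. The Heisenberg system of a Jordan pair, an extension of the cross-ratio equation, is
\[
A=B=(\beta/\alpha)^{D(u,v)}.
\]
Let $\Phi_\alpha(x,y)=(1-\alpha/\lambda)^{D(x,y)}$. With the origin placed at $(u,v)$ we have
\[
\Phi_\beta(x,0)\Phi_\alpha(0,y)=e^{\beta x/\lambda}\,\big((1-\alpha/\lambda)(1-\beta/\lambda)\big)^D e^{-\alpha y/\lambda}.
\]
The flip leaves this unchanged, and we conclude as before.

\subsection{System $\mathcal M(C)$}
\label{sec:M}

For the matrix pairs, the points of $X^\pm$ are maximal isotropic subspaces of a space $W$ with a nondegenerate form $\langle\cdot,\cdot\rangle$.
\begin{itemize}
\item[(a)] Symmetric $r\times r$ matrices: $W=\C^{2r}$ is symplectic and $X^+=X^-$.
\item[(b)] Skew-symmetric $r\times r$ matrices: $W=\C^{2r}$ is orthogonal, $X^+$ is one of the two families, and $X^-$ is the family of their complements.
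\item[(c)] Rectangular matrices of sizes $q\times p$ and $p\times q$, with $1\le p\le q$: $W=\C^{p+q}\oplus(\C^{p+q})^*$ with the symmetric pairing. The points are the subspaces $s\oplus s^\perp$, with $\dim s=p$ for $X^+$ and $\dim s=q$ for $X^-$.
\end{itemize}
In case (c) an operator is \emph{even} if it preserves both summands. It is \emph{admissible} if it is even, or if $p=q$ and it exchanges the summands. In cases (a) and (b) all operators count as even and admissible. A star denotes the adjoint.

Let $C$ be an admissible operator such that
\begin{equation}
CC^*=C^*C,\qquad \langle\xi,C\eta\rangle\ \text{is nondegenerate on } x\times y \text{ for generic } x\in X^+,\ y\in X^-. \label{eq:C}
\end{equation}
Put $T=C^*C$ and $K_\alpha=(1+\alpha T)^{1/2}$. Let $\Pi$ be the projection onto $K_\alpha u$ along $K_\beta v$. The system $\mathcal M(C)$ is given by the operators
\begin{equation}
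A=K_\beta^{-1}\big(K_\alpha+(\beta-\alpha)\,CK_\alpha^{-1}\Pi\,C^*\big),\qquad
B=K_\beta^{-1}\big(K_\alpha+(\beta-\alpha)\,C^*K_\alpha^{-1}\Pi\,C\big). \label{eq:M}
\end{equation}
Thus $\tilde\xi=A\xi$ means that, for some $\omega\in u$ and $\eta\in v$,
\begin{align}
C^*\xi&=K_\alpha\omega-K_\beta\eta, & K_\beta\tilde\xi-K_\alpha\xi&=(\beta-\alpha)\,C\omega. \label{eq:lin1}\\
\intertext{Since $K_\beta^2-K_\alpha^2=(\beta-\alpha)T$, it follows that}
C^*\tilde\xi&=K_\beta\omega-K_\alpha\eta, & K_\alpha\tilde\xi-K_\beta\xi&=(\beta-\alpha)\,C\eta. \label{eq:lin2}
\end{align}
The same relations hold for $B$ with $C$ and $C^*$ exchanged. Expressing $\omega$ and $\tilde\xi$ through $\xi$ and $\eta$, we find for any two solutions
\[
\langle\tilde\xi,\tilde\xi'\rangle-(\beta-\alpha)\langle\omega,\omega'\rangle
=\langle\xi,\xi'\rangle-(\beta-\alpha)\langle\eta,\eta'\rangle .
\]
As $u$ and $v$ are isotropic, $A$ and $B$ are even isometries. They equal $1$ for $\alpha=\beta$, so they act on $X^+$ and $X^-$. At $\alpha=0$ the matrices $\partial a/\partial u$ and $\partial b/\partial v$ are induced on two-tensors by the pairing in (\ref{eq:C}). Hence the system is regular.

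Define a Lax matrix, linear in $\lambda$, by
\begin{equation}
\mathcal L_\alpha(x,y):\quad C^*\xi+K_\alpha\eta\ \longmapsto\ K_\alpha\xi+(\alpha-\lambda)\,C\eta,\qquad \xi\in x,\ \eta\in y. \label{eq:Lax}
\end{equation}
By (\ref{eq:lin1}) and (\ref{eq:lin2}), the Lax map $L_\alpha$ is induced by $K_\lambda^{-1}\mathcal L_\alpha K_\lambda$. We check (\ref{eq:ZC}) for $\mathcal L$ on two kinds of vectors.

First let $\omega\in u$, and choose $\xi\in x$, $\eta\in v$ as in (\ref{eq:lin1}). The two sides of (\ref{eq:ZC}) send $C^*\omega$ to $K_\beta\xi+(\beta-\lambda)C\eta$ and to $K_\alpha\tilde\xi+(\alpha-\lambda)C\eta$. These are equal by (\ref{eq:lin2}).

Next let $\xi\in y$ and $\tilde\xi=B\xi$, with the corresponding $\omega,\eta$. Both sides send the vector
\[
(\alpha-\lambda)C^*\omega-K_\alpha\xi=(\beta-\lambda)C^*\omega-K_\beta\tilde\xi
\]
to $(\alpha-\lambda)(\beta-\lambda)C\eta$.

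These vectors span $C^*u+K_\alpha y=W$, so (\ref{eq:ZC}) holds. The matrix (\ref{eq:Lax}) is invertible for $\lambda\ne\alpha$. At $\lambda=\alpha$ it has image $K_\alpha x$ and kernel $K_\alpha y$. Hence $\mathcal M(C)$ is consistent.

\begin{rem}
In case (c) with $C$ even, $C$ and $C^*$ act on $\C^{p+q}$ as two commuting matrices $C_1$ and $C_2$. The twist by $K_\alpha^{-1}|_{\C^{p+q}}$ removes the square roots. Represent points of $X^+$ as images of $(p+q)\times p$ matrices and points of $X^-$ as kernels of $p\times(p+q)$ matrices. The system becomes
\begin{align*}
\tilde X&=X+(\beta-\alpha)\,C_1U\,\big(V(1+\alpha C_1C_2)U\big)^{-1}VC_2X,\\
\tilde Y&=Y-(\beta-\alpha)\,YC_2U\,\big(V(1+\beta C_1C_2)U\big)^{-1}VC_1 .
\end{align*}
Two complementary projections give the matrix Schr\"odinger system. The identity and a projection give the derivative Schr\"odinger system $\mathcal E_2$ of \cite{PT1} in matrix form. For $p=q$, a matrix with $C_1^2=0$ and the identity give the Kaup system $\mathcal E_3$.
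\end{rem}

\subsection{The classification}

We call a system \emph{simple} if its Jordan pair is simple for generic $\lambda$. In that case $n=m$. Table \ref{tab} lists all simple complex Jordan pairs with $n\ge2$ \cite{Loos}. In its last two rows we call the system \emph{isotropic} if the group $O_n\subset G$, acting in the standard way on $\hat u$ and $\hat v$ for some base point, consists of symmetries. System (\ref{eq:vNLS}) is isotropic.

\begin{table}[h]
\centering
\begin{tabular}{lllll}\hline
& Jordan pair & $\g$ & $\mathcal R'$ & systems\\ \hline
1 & rectangular matrices, $2\le p\le q$ & $\mathfrak{sl}_{p+q}$ & $\g$ & $\mathcal M(C)$\\
2 & symmetric matrices, $r\ge2$ & $\mathfrak{sp}_{2r}$ & $\Lambda^2_0\,\C^{2r}$ & $\mathcal M(C)$\\
3 & skew-symmetric matrices, $r\ge5$ & $\mathfrak{so}_{2r}$ & $S^2_0\,\C^{2r}$ & $\mathcal M(C)$\\
4 & exceptional, $n=16,\ 27$ & $\mathfrak e_6,\ \mathfrak e_7$ & $0$ & $\mathcal S(\kappa),\ \mathcal H$\\
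5 & vectors, $p=1$, $q=n\ge2$ & $\mathfrak{sl}_{n+1}$ & $\g\oplus\mathcal N$ & $\mathcal M(C)$\\
6 & spin factors, $n\ge5$ & $\mathfrak{so}_{n+2}$ & $\Lambda^4\C^{n+2}$ & $\mathcal S(\kappa),\ \mathcal H$\\ \hline
\end{tabular}
\caption{\label{tab} Simple Jordan pairs and their systems. The column $\mathcal R'$ is used in Lemma \ref{lem:rigid}. The subscript $0$ means traceless, and $\mathcal N$ is defined by $\operatorname{End}(\Lambda^2\C^{n+1})=\C\oplus\g\oplus\mathcal N$.}
\end{table}

\begin{thm}\label{thm:main}
Let the system (\ref{eq:flip}) be regular, consistent and simple, with $n\ge2$. If its Jordan pair lies in row 5 or 6, assume also that it is isotropic. Then the system is equivalent to $\mathcal M(C)$ with $C$ as in (\ref{eq:C}), to $\mathcal S(\kappa)$ with $\kappa\in G$, or to $\mathcal H$, according to the last column of table \ref{tab}. Conversely, all these systems are regular and consistent.
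\end{thm}

The last statement was proved above.

\section{Commuting operators attached to a simple system}
\label{sec5}

Let the system be simple. We use the following standard facts \cite{Loos,Ber1}. Derivations of a simple pair are inner, so $\g$ is a simple Lie algebra. The spaces $X^\pm$ are irreducible compact Hermitian symmetric spaces. Their automorphism group is $G$, and $\g$ is their algebra of holomorphic vector fields.

For $z\in X^\pm$ let $\n_z$ be the nilradical of the stabilizer of $z$. For $v\in X^-$ it acts by translations on the affine cell of points transversal to $v$, and these are the translations of $\nabla^v$. The spaces $\n_z$, with $z$ in any nonempty open set, span $\g$. We denote the Killing form by $(\cdot,\cdot)$ and the corresponding transpose by ${}\T$.

The rational map $\hat u:\C^n\to X^+$ is birational. Indeed, $\hat u\circ L=\Phi\circ\hat u$, so $L$ has degree one. Hence $\Phi$ preserves the branch locus of the normalization of $X^+$ in $\C(u)$. The fields (\ref{eq:kill}) are therefore tangent to this locus. So are their limits, which include all of $\n_y$ for generic $y$. Thus the locus is invariant under $\g$ and is empty, and $X^+$ is simply connected. The same argument applies to $\hat v$. From now on $u\in X^+$ and $v\in X^-$.

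For $Y\in\n_v$ let $(P_vY)(x)$ be the derivative of $a(x,w,v)$ in $w$ along $Y$. It does not depend on $w$, so $P_vY$ is a rational vector field on $X^+$. By regularity, $Y\mapsto(P_vY)(x)$ is an isomorphism onto the tangent space at a generic $x$. Put
\[
Q_{\alpha,v}Y=L_\alpha(x,v)^*(P_vY).
\]
This field does not depend on $x$. To see this, differentiate (\ref{eq:S}) in $w$ along the translation $L^*Y$. We find that the value of $L_\alpha(x',v)^*(P_vY)$ at $u$ is $(P_{Mv}L^*Y)(u)$, where $x'$ does not appear. By (\ref{eq:exp}),
\begin{equation}
\alpha\,Q_{\alpha,v}Y=Y+\alpha Y_1+O(\alpha^2) \label{eq:Qexp}
\end{equation}
for some vector field $Y_1$.

Independence of $x$ means that $Q_{\alpha,v}Y$ commutes with the fields
\begin{equation}
\alpha\,\Phi_\alpha(x,v)^{-1}\,(k\cdot\partial_x)\,\Phi_\alpha(x,v)=Y'+\alpha Y_1'+O(\alpha^2). \label{eq:Fexp}
\end{equation}
Here $Y'_1\in\g$, and $k\mapsto Y'$ is an isomorphism onto $\n_v$.

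\begin{lem}\label{lem:hol}
The fields $P_vY$ and $Q_{\alpha,v}Y$ belong to $\g$.
\end{lem}

\begin{proof}
Let $\g^{(\lambda)}$ be the algebra of Theorem \ref{thm:J} for the parameter $\lambda$, viewed as an algebra of fields in $u$. The relation $z=A(w,v;0,\alpha)x$ is preserved when $w$ moves along $Q_{\alpha,v}Y$, $z$ moves along $P_vY$, and $x$ stays fixed. The same relation reads $x=A(w,v;\alpha,0)z$, and here $w\mapsto x$ is a Lax map for $\lambda=\alpha$. So $Q_{\alpha,v}Y$ is the first component of a field (\ref{eq:kill}) for that Lax map. Thus
\begin{equation}
Q_{\alpha,v}Y\in\g^{(\alpha)}. \label{eq:in}
\end{equation}
It suffices to show that $\g^{(\lambda)}$ does not depend on $\lambda$.

The structure constants of the Jordan pair are components of the curvature of $\nabla$, so they are rational in $\lambda$. There are finitely many simple pairs of each dimension. Hence near the generic value $0$ the family is trivialized by linear changes of $\hat u$ and $\hat v$. So $\g^{(\lambda)}=\phi_\lambda^*\g$ for a holomorphic family of local maps $\phi_\lambda$ of $X^+$ with $\phi_0=\mathrm{id}$. Let $\Omega=\partial_\lambda\phi_\lambda|_{\lambda=0}$.

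By (\ref{eq:Qexp}) and (\ref{eq:in}), $Y_1\equiv\pm[\Omega,Y]$ modulo $\g$. Since (\ref{eq:Qexp}) and (\ref{eq:Fexp}) commute, $[Y',Y_1]=[Y,Y'_1]\in\g$. Therefore $[Y',[Y,\Omega]]\in\g$ for all $Y,Y'\in\n_v$. In the affine cell of $v$ all second derivatives of $\Omega$ are thus polynomial, and so is $\Omega$. The cells of generic points $v$ cover $X^+$, so $\Omega$ extends holomorphically to $X^+$ and lies in $\g$. The family $\g^{(\lambda)}$ therefore has zero derivative at every generic point.
\end{proof}

Dually, $b$ defines $P'_uX\in\g$ and $Q'_{\alpha,u}X\in\g$ for $X\in\n_u$. They satisfy $\Phi_\alpha(u,y)P'_uX=Q'_{\alpha,u}X$ for all $y$, and $\alpha Q'_{\alpha,u}X\to X$ as $\alpha\to0$. Now apply both sides of (\ref{eq:ZC}) to $P'_uX$ and pair with $P_vY$. The inner variables drop out:
\begin{equation}
(Q_{\beta,v}Y,\,Q'_{\alpha,u}X)=(Q_{\alpha,v}Y,\,Q'_{\beta,u}X). \label{eq:pair}
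\end{equation}
Multiplying by $\beta$ and letting $\beta\to0$ gives $(Y,Q'_{\alpha,u}X)=(Q_{\alpha,v}Y,X)$. The vectors $X$ span $\g$. So every linear relation among vectors $Y$ from various $\n_v$ also holds among their images, and the same is true for the vectors $X$. Hence $Q_{\alpha,v}$ and $Q'_{\alpha,u}$ are restrictions of one operator $Q_\alpha$ on $\g$ and of its transpose. Equation (\ref{eq:pair}) now says that the $Q_\alpha$ commute.

Since $\Phi_\alpha(u,v)$ preserves the Killing form, we also have $(P_vY,Q_\alpha\T X)=(Q_\alpha Y,P'_uX)$. The same argument produces an operator $P$ with $P'=P\T$, and shows that it commutes with $Q_\alpha$. This proves part (i) of the following.

\begin{prop}\label{prop:op}
Let the system be regular, consistent and simple.
\begin{itemize}
\item[(i)] There are pairwise commuting operators $P$, $Q_\alpha$ on $\g$, with $\alpha Q_\alpha\to1$ as $\alpha\to0$, such that
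\begin{equation}
\Phi_\alpha(x,y)\,Q_\alpha Y=PY,\qquad \Phi_\alpha(x,y)\,P\T X=Q_\alpha\T X\qquad (X\in\n_x,\ Y\in\n_y). \label{eq:PQ}
\end{equation}
\item[(ii)] For small $\alpha\ne0$, all the subspaces $Q_\alpha\n_y$ and $Q_\alpha\T\n_x$ are subalgebras.
\item[(iii)] Any regular consistent system with the same maps $L_\alpha$ at $\lambda=0$ coincides with the given one.
\end{itemize}
\end{prop}

\begin{proof}
(ii) The fields (\ref{eq:Fexp}) span the tangent space at a generic point, so their centralizer has dimension at most $n$. It contains $Q_\alpha\n_v$ and hence equals it. This proves the first claim for generic $v$, and by continuity for all $v$. The second claim is dual.

(iii) By (\ref{eq:Fexp}), its dual, and $\n_u\cap\n_v=0$, the map $(\tilde x,\tilde y)\mapsto\Phi_\alpha(\tilde x,v)\Phi_\beta(u,\tilde y)$ is an immersion at a generic point for small nonzero $\alpha,\beta$. So for $\beta$ close to $\alpha$, equation (\ref{eq:ZC}) has only one solution $(\tilde x,\tilde y)$ close to $(x,y)$.
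\end{proof}

Property (ii) determines the form of $Q_\alpha$. In the models of section \ref{sec:M}, $\g$ consists of the even skew-adjoint operators, taken modulo the centre in case (c). The subspace $\n_y$ consists of those with image in $y$. For admissible $H$ let $[H]$ be the operator $Y\mapsto HYH^*$ on $\g$, where in case (c) we use the traceless representative of $Y$. Then $[H]\T=[H^*]$.

Let $Z$ be the group $\{\pm1\}$ in cases (a) and (b), and the group $\{(t,t^{-1})\}$ in case (c). In rows 1, 2, 3 and 5 every element of $G$ comes from an admissible isometry, unique up to $Z$.

\begin{lem}\label{lem:rigid}
Assume the hypotheses of Theorem \ref{thm:main}, and let $\alpha$ be small. In rows 1, 2, 3 and 5 we have $\alpha Q_\alpha=[H]$ with $H$ even. In rows 4 and 6 we have $\alpha Q_\alpha=s\,o$ with $s\in\C$ and $o\in G$. The data $H$, $s$, $o$ are holomorphic in $\alpha$ and equal $1$ at $\alpha=0$.
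\end{lem}

\begin{proof}
Let $\mathcal V$ be the variety of invertible operators with property (ii). It contains $\C^\times G$. It also contains every $[H]$ with $H$ even and close to $1$, because $YH^*HY'-Y'H^*HY\in\n_y$ for $Y,Y'\in\n_y$.

A Zariski tangent vector $R$ to $\mathcal V$ at $1$ satisfies $[RY,Y']+[Y,RY']\in\n_y$. Take $\n_y=\g_{-1}$, and let $\theta:\g_{-1}\to\g_1$ be the corresponding block of $R$. Then
\[
[\theta Y,Y']=[\theta Y',Y].
\]
We claim that $\theta=0$. This is a special case of Kostant's theorem \cite{Ko}, and a direct proof is short. Let $e_\gamma\in\g_{-1}$ and $f_\gamma\in\g_1$ be opposite root vectors. We may assume that $\theta$ is a weight vector with $\theta e_\gamma=f_\delta$. Then $[f_\delta,e_\delta]=[\theta e_\delta,e_\gamma]$ is a multiple of $[f_\gamma,e_\gamma]$, so $\delta=\gamma$. Thus $\theta$ has weight $2\gamma$, and by the same argument it kills every other $e_\delta$. So $[f_\gamma,e_\delta]=0$ for all $\delta\neq\gamma$. Then the line $\C e_\gamma$ is $\g_0$-invariant. This is impossible, since $\g_{-1}$ is irreducible and $n\ge2$.

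The tangent space therefore lies in the module
\[
\mathcal R=\{R:\ (R\,\n_z,\n_z)=0\ \text{ for all } z\in X^+\cup X^-\}.
\]
This is the sum of the irreducible components of $\g\otimes\g$ on which $D$ has no eigenvalue $\pm2$. The highest weight $\nu$ of such a component is a dominant element of the root lattice with $\nu(D)\le1$. Besides $0$ and the highest root, this allows nothing in rows 1 and 4, only $(1,1,0,\dots)$ in row 2, and only $(2,0,\dots)$ in row 3. Among the other components of $\g\otimes\g$ it allows only $\Lambda^4$ in row 6. Together with the condition on the lowest weight, it allows only $\mathcal N$ in row 5. Outside row 5, either one of the families $X^\pm$ already defines $\mathcal R$.

With the standard multiplicities in $\g\otimes\g$ we obtain $\mathcal R=\C\oplus\operatorname{ad}\g\oplus\mathcal R'$, with $\mathcal R'$ as in table \ref{tab}. In rows 1--3 the operators $[H]$, with $H$ close to $1$ and taken modulo $Z$, form a submanifold of dimension $2(p+q)^2-1$ or $4r^2$. This equals $\dim\mathcal R$. In row 4 the same holds for $\C^\times G$. So these submanifolds fill $\mathcal V$ near $1$.

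In rows 5 and 6 the operator $Q_\alpha$ commutes with $O_n$. The module $\Lambda^4\C^{n+2}$ has no $O_n$-invariants. Neither has $\mathcal N$, since the invariants in $\operatorname{End}(\Lambda^2\C^{n+1})$ and in $\C\oplus\g$ both have dimension two. The same comparison of dimensions therefore applies to the $O_n$-invariant part of $\mathcal V$.
\end{proof}

\section{Systems arising from the simple Jordan pairs}
\label{sec6}

We now complete the proof of Theorem \ref{thm:main}. By Proposition \ref{prop:op}(iii) it suffices to identify $\Phi_\alpha$.

\subsection{Matrices and vectors}

The space $\n_y$ is $S^2y$, $\Lambda^2y$, or the tensor product of the two summands of $y$. Hence an injective admissible map $y\to W$ is determined up to $Z$ by the map $\n_y\to\g$ that it induces. In case (c) nothing is lost modulo the centre, because two matrices of rank one and order at least three cannot differ by a nonzero scalar.

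Fix a small $\alpha\neq0$ and write $Q_\alpha=[H]$, where now $\sqrt\alpha\,H$ is close to $1$. Lift $\Phi_\alpha(x,y)$, locally in $(x,y)$, to an isometry $\Phi$ of $W$. By (\ref{eq:PQ}) the lift can be chosen so that
\[
\Phi H\eta=C_y\eta\quad(\eta\in y),\qquad \Phi^{-1}H^*\xi=\zeta(x,y)\,C'_x\xi\quad(\xi\in x).
\]
Here $C_y$ does not depend on $x$, $C'_x$ does not depend on $y$, and $\zeta(x,y)\in Z$. Since $\Phi$ is an isometry,
\begin{equation}
\langle C_y\eta,H^*\xi\rangle=\langle H\eta,\zeta(x,y)C'_x\xi\rangle. \label{eq:zeta}
\end{equation}

We may assume that $\zeta=1$. This is clear in cases (a) and (b). In case (c), restrict (\ref{eq:zeta}) to paired summands of $x$ and $y$ of dimension $q\ge2$, on which $\zeta$ contributes a scalar $t(x,y)$. If $x$ and $x'$ share a vector $\xi$ of this summand, then
\[
t(x,y)\,\langle H\eta,C'_x\xi\rangle=t(x',y)\,\langle H\eta,C'_{x'}\xi\rangle .
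\]
Two linear forms that are proportional on a generic subspace of dimension $q\geq2$ are proportional. So $t(x,y)/t(x',y)$ does not depend on $y$. Nearby points $x$ are joined by chains of such steps, hence $\zeta=\zeta_1(x)\zeta_2(y)$. We absorb $\zeta_1$ into $C'_x$, and $\zeta_2$ into $\Phi$ and $C_y$.

As $H$ is invertible, (\ref{eq:zeta}) now shows that $C_y$ and $C'_x$ are restrictions of admissible operators $C$ and $C'$, by the argument used for (\ref{eq:pair}). Thus
\begin{equation}
\Phi:\ C'\xi+H\eta\ \longmapsto\ H^*\xi+C\eta,\qquad\qquad H^*C'=C^*H^*. \label{eq:Phi}
\end{equation}
We have $P=[C]$ and $P\T=[C']$. By regularity the pairing $(X,PY)$ is nondegenerate on a generic $\n_x\times\n_y$, which gives the second condition in (\ref{eq:C}). Since $P$ determines $C$ and $C'$ up to $Z$, we can take $C$ independent of $\alpha$, and then $C'\in ZC^*$.

The forms $\langle H\eta,H\eta'\rangle$ and $\langle C\eta,C\eta'\rangle$ agree on every $y$. So the even self-adjoint operator $H^*H-C^*C$ preserves every $y\in X^-$, and it is therefore a scalar $z$. Likewise $HH^*-C'^*C'$ is a scalar, and comparing traces shows that it also equals $z$. Moreover $\alpha z\to1$ as $\alpha\to0$, so $z\ne0$. Together with (\ref{eq:Phi}), these relations say that
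\[
\mathbf U^*\sigma\mathbf U=z\sigma,\qquad\text{where}\quad
\mathbf U=\begin{pmatrix}H&C'\\ C&H^*\end{pmatrix},\quad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
A left inverse is a right inverse, so $\mathbf U\sigma\mathbf U^*=z\sigma$ as well. Its entries give
\[
CC^*=C^*C=:T,\qquad HH^*=H^*H=T+z,\qquad C'=HC^*H^{-1}.
\]
Thus $C$ satisfies (\ref{eq:C}).

Put $S_\alpha=(T+z)^{1/2}$ and $o_\alpha=HS_\alpha^{-1}$. Then $o_\alpha$ is an even isometry, $o_0=1$, and $o_\alpha$ commutes with $T$. Also $o_\alpha C^*o_\alpha^{-1}=C'\in ZC^*$. Formulae (\ref{eq:M}) do not change when $C$ is multiplied by an element of $Z$, so $o_\alpha$ is a symmetry of $\mathcal M(C)$.

The operators $[S_\alpha]$ commute with all $[o_\beta]$. They also commute with one another; in case (c) this uses that the trace of $S_\alpha YS_\alpha$ does not depend on $\alpha$. Since the $Q_\alpha=[o_\alpha][S_\alpha]$ commute, so do the symmetries $[o_\alpha]$.

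Finally, take $1/z$ as the new parameter and compare (\ref{eq:Phi}) with (\ref{eq:Lax}) at $\lambda=0$. Up to a scalar factor,
\[
\Phi_\alpha(x,y)=\mathcal L_{1/z}(o_\alpha^{-1}x,y)\,o_\alpha^{-1}.
\]
As a map of $X^+$ this equals $o_\alpha^{-1}\mathcal L_{1/z}(x,o_\alpha y)$. By (\ref{eq:twist}) it is the Lax map of the twist of $\mathcal M(C)$ by $o_\alpha$. This settles rows 1, 2, 3 and 5.

\subsection{Exceptional pairs and spin factors}

Here $Q_\alpha=o_\alpha/t$ with $t=\alpha+O(\alpha^2)$. The elements $o_\alpha\in G$ commute with one another and with $P$, hence also with $P\T$. Put $\Psi(x,y)=\Phi_\alpha(o_\alpha x,y)\,o_\alpha$. Then (\ref{eq:PQ}) becomes
\begin{equation}
\Psi Y=tPY\quad(Y\in\n_y),\qquad \Psi^{-1}X=tP\T X\quad(X\in\n_x). \label{eq:Psi}
\end{equation}
So $P\n_y=\n_{f(y)}$ and $P\T\n_x=\n_{f'(x)}$, where $f(y)=\Psi y$ and $f'(x)=\Psi^{-1}x$. By regularity $x$ is transversal to $f(y)$, so $f'(x)$ is transversal to $y$. An element of $G$ is determined by its restriction to $\n_y$ and by the image of one point transversal to $y$. Hence (\ref{eq:Psi}) determines $\Psi$.

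The symmetric operator $P\T P$ lies in $\mathcal R$, and in row 6 it commutes with $O_n$. By the description of $\mathcal R$ it is a scalar.

Suppose that this scalar is nonzero. Then $P$ is invertible and permutes the subspaces $\n_y$, so $f\in G$. The operator $f^{-1}P$ preserves every $\n_y$, so it defines an endomorphism of the cotangent bundle of $X^-$. This bundle has only scalar endomorphisms \cite{Ra}. Hence $P=cf$ with $c\in\C$, and $\Psi=f\,(ct)^{D(f^{-1}x,y)}$. Therefore
\[
\Phi_\alpha(x,y)=fo_\alpha^{-1}\,(ct)^{D(f^{-1}x,\,o_\alpha y)}.
\]
Take $f^2y$ as the new variable and $1-ct$ as the new parameter. By (\ref{eq:twist}) this is the Lax map of the twist of $\mathcal H$ by $o_\alpha f^{-1}$.

Suppose now that $P\T P=0$. Then $\n_{f(y)}$ is orthogonal to $\n_{f(y')}$, that is, it fixes $f(y')$. The only point of $X^-$ fixed by $\n_z$ is $z$, so $f$ is constant. Then $P$ has rank $n$, and $f'$ is constant too.

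Choose generic $x_0,y_0$ and take $(x_0,f)$ as the base point. For one fixed value of $\alpha$ put $\kappa=t^{-D}\Psi(x_0,y_0)$. Let $\pi$ be the projection of $\g$ onto $\g_{-1}$. The operators $P$ and $\pi\kappa$ agree on $\n_{y_0}$, and both vanish on its complement $\n_{f'}^\perp$. So $P=\pi\kappa$.

For every $t$, the element $e^xt^De^{-\kappa y}\kappa$ acts on $\n_y$ as $t\pi\kappa$ and sends $f'$ to $x$. It therefore equals $\Psi(x,y)$. In the variable $\kappa y$ and the parameter $-t$ this is the Lax map of $\mathcal S(\kappa)$. Since $o_\alpha$ commutes with $P$, we have $\Psi(o_\alpha x,o_\alpha y)=o_\alpha\Psi(x,y)o_\alpha^{-1}$ for every $t$. So $o_\alpha$ is a symmetry of $\mathcal S(\kappa)$, and the given system is the twist by $o_\alpha$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Discrete Schr\"odinger systems and matrix Q4}
\label{sec7}

For systems of the same form as (\ref{eq:vNLS}), Theorem \ref{thm:J} gives a complete answer without any assumption of simplicity or isotropy. It is the lattice counterpart of Svinolupov's theorem \cite{Sv}.

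\begin{thm}\label{thm:Sv}
Let $f$ and $g$ be rational maps, holomorphic at the origin, with $f(u,0)=u$, $f(0,v)=0$, $g(0,v)=v$ and $g(u,0)=0$. The system
\[
u_{(1,2)}=u+(\beta_1-\beta_2)\,f(u_{(1)},v_{(2)}),\qquad
v_{(1,2)}=v-(\beta_1-\beta_2)\,g(u_{(1)},v_{(2)})
\]
is consistent if and only if $f=u^v$ and $g=v^u$ for a Jordan pair on $(\C^n,\C^m)$.
\end{thm}

\begin{proof}
Sufficiency is the case $\kappa=1$ of (\ref{eq:Sch}). Conversely, the system is regular, and we apply section \ref{sec3} with the origin as base point, so that $\hat u=u$ and $\hat v=v$. Let $N(v)=\partial_uf(0,v)$ and $t=-\alpha$. At $u=0$, $y=0$, equation (\ref{eq:S}) reads $f(tw,v)=tN(v)f(w,tv)-c$. Differentiating at $w=0$ gives $N(v)=N(v)N(tv)$, so $N=1$.

Thus $f(\cdot,v)$ is the affine chart of $\nabla^v$ that is tangent to the identity at $0$. The map $u\mapsto u^v$ is also such a chart, because $e^{-v}$ preserves $\nabla$ and sends $v$ to $0$. Hence $f=u^v$, and dually $g=v^u$.
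\end{proof}

The family $\mathcal M(C)$ also yields consistent equations for a single matrix field. Let $X^+=X^-$ and $C=C^*$. Then $A=B$, so the flips preserve the reduction $u_k=v_k$. For even invertible $C$ put $J=C^{-2}$ and $c_\alpha=C^{-1}K_\alpha$. By (\ref{eq:lin1}) and (\ref{eq:lin2}), the reduced equation says that the four isotropic subspaces at the vertices of a plaquette have bases related by
\begin{equation}
U=c_{\beta_1}U_{(1)}-c_{\beta_2}U_{(2)},\qquad
U_{(1,2)}=c_{\beta_2}U_{(1)}-c_{\beta_1}U_{(2)},\qquad c_\beta^2=J+\beta. \label{eq:Q4}
\end{equation}
For diagonal $J$ the parameters lie on the curve $c_k^2=J_k+\beta$, whose genus grows with the number of distinct eigenvalues. This curve is known from the multi-component Landau--Lifshits equations of Golubchik and Sokolov \cite{GS} and of Skrypnyk \cite{Sk}.

\begin{rem}
Equation (\ref{eq:Q4}) extends Q4. Take case (b) with $r=2$, so that $X^+=\mathbb{CP}^1$, and let $J$ be diagonal with distinct entries. An isotropic plane $u$ has a self-dual bivector $e(u)$. The isometry $A$ sends $c_\alpha\omega$ to $c_\beta\omega$ for $\omega\in u$, and $c_\beta\eta$ to $c_\alpha\eta$ for $\eta\in v$. On self-dual parts it therefore sends $h_\alpha e(u)$ to $h_\beta e(u)$ and $h_\beta e(v)$ to $h_\alpha e(v)$, where
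\[
2h=\operatorname{diag}\,(c_1c_2+c_3c_4,\ c_1c_3+c_2c_4,\ c_1c_4+c_2c_3).
\]
The differences of the entries of $h_\alpha^2$ are nonzero constants. So the $\langle e(u),h_\alpha e(x)\rangle$ are symmetric biquadratics with a common discriminant having four simple roots. These are the edge biquadratics of Q4 \cite{ABS1,ABS3}. The M\"obius map $x\mapsto\tilde x$ defined by Q4 satisfies the same two conditions, and they determine it.
\end{rem}

\section{Conclusions and perspectives}
\label{sec8}

For regular systems of Adler--Yamilov type, the braid relation alone produces a Jordan pair and a finite-dimensional Lax representation. When the pair is one of the matrix pairs in rows 1--3, every system is given up to equivalence by the single formula (\ref{eq:M}). The two exceptional pairs carry only Schr\"odinger and Heisenberg systems. Each system defines a unitary YB map, so the results also classify the corresponding non-quadrirational YB maps.

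Three cases lie outside Theorem \ref{thm:main}. For $n=m=1$ the block $\theta$ in Lemma \ref{lem:rigid} need not vanish, and we have not classified the scalar systems here. For anisotropic systems in rows 5 and 6, Proposition \ref{prop:op} still holds. There one has to decide which elements of $\mathcal N$ and of $\Lambda^4\C^{n+2}$ extend to families $Q_\alpha$. For pairs that are not simple we have Theorems \ref{thm:J} and \ref{thm:Sv} only.

The Poisson structure of $\mathcal M(C)$ and the continuous limits of (\ref{eq:Q4}) remain to be studied.

\begin{thebibliography}{99}

\bibitem{Ad1} V.E. Adler, Nonlinear superposition principle for the Jordan NLS equation, \emph{Phys. Lett. A} \textbf{190} (1994) 53--58.

\bibitem{Ad2} V.E. Adler, Discretizations of the Landau--Lifshits equation, \emph{Theor. Math. Phys.} \textbf{124} (2000) 897--908.

\bibitem{ABS1} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, \emph{Comm. Math. Phys.} \textbf{233} (2003) 513--543.

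\bibitem{ABS2} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Geometry of Yang--Baxter maps: pencils of conics and quadrirational mappings, \emph{Comm. Anal. Geom.} \textbf{12} (2004) 967--1007.

\bibitem{ABS3} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Discrete nonlinear hyperbolic equations. Classification of integrable cases, \emph{Funct. Anal. Appl.} \textbf{43} (2009) 3--17.

\bibitem{AY} V.E. Adler, R.I. Yamilov, Explicit auto-transformations of integrable chains, \emph{J. Phys. A} \textbf{27} (1994) 477--492.

\bibitem{Ber1} W. Bertram, \emph{The Geometry of Jordan and Lie Structures}, Lecture Notes in Math. 1754, Springer, 2000.

\bibitem{Ber2} W. Bertram, Generalized projective geometries: general theory and equivalence with Jordan structures, \emph{Adv. Geom.} \textbf{2} (2002) 329--369.

\bibitem{BS} A.I. Bobenko, Yu.B. Suris, Integrable systems on quad-graphs, \emph{Int. Math. Res. Not.} (2002) 573--611.

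\bibitem{BS2} A.I. Bobenko, Yu.B. Suris, Integrable noncommutative equations on quad-graphs. The consistency approach, \emph{Lett. Math. Phys.} \textbf{61} (2002) 241--254.

\bibitem{Dr} V.G. Drinfeld, On some unsolved problems in quantum group theory, in: Lecture Notes in Math. 1510, Springer, 1992, 1--8.

\bibitem{GS} I.Z. Golubchik, V.V. Sokolov, Multicomponent generalization of the hierarchy of the Landau--Lifshitz equation, \emph{Theor. Math. Phys.} \textbf{124} (2000) 909--917.

\bibitem{KNPT} P. Kassotakis, M. Nieszporski, V. Papageorgiou, A. Tongas, Integrable two-component systems of difference equations, \emph{Proc. R. Soc. A} \textbf{476} (2020) 20190668.

\bibitem{Kels} A.P. Kels, Two-component Yang--Baxter maps and star-triangle relations, arXiv:1910.03562.

\bibitem{Ko} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, \emph{Ann. of Math.} \textbf{74} (1961) 329--387.

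\bibitem{KP} T.E. Kouloukas, V.G. Papageorgiou, Poisson Yang--Baxter maps with binomial Lax matrices, \emph{J. Math. Phys.} \textbf{52} (2011) 073502.

\bibitem{KT} T.E. Kouloukas, D.T. Tran, Poisson structures for lifts and periodic reductions of integrable lattice equations, \emph{J. Phys. A} \textbf{48} (2015) 075202.

\bibitem{Loos} O. Loos, \emph{Jordan Pairs}, Lecture Notes in Math. 460, Springer, 1975; \emph{Bounded Symmetric Domains and Jordan Pairs}, University of California, Irvine, 1977.

\bibitem{Nij} F.W. Nijhoff, Lax pair for the Adler (lattice Krichever--Novikov) system, \emph{Phys. Lett. A} \textbf{297} (2002) 49--58.

\bibitem{PT1} V.G. Papageorgiou, A.G. Tongas, Yang--Baxter maps and multi-field integrable lattice equations, \emph{J. Phys. A} \textbf{40} (2007) 12677; arXiv:math/0702577.

\bibitem{PT2} V.G. Papageorgiou, A.G. Tongas, Yang--Baxter maps associated to elliptic curves, arXiv:0906.3258.

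\bibitem{Ra} S. Ramanan, Holomorphic vector bundles on homogeneous spaces, \emph{Topology} \textbf{5} (1966) 159--177.

\bibitem{Sk} T. Skrypnyk, Deformations of loop algebras and integrable systems: hierarchies of integrable equations, \emph{J. Math. Phys.} \textbf{45} (2004) 4578--4595.

\bibitem{Sv} S.I. Svinolupov, Generalized Schr\"odinger equations and Jordan pairs, \emph{Comm. Math. Phys.} \textbf{143} (1992) 559--575.

\bibitem{Ts} T. Tsuchida, Integrable discretization of the vector/matrix nonlinear Schr\"odinger equation and the associated Yang--Baxter map, arXiv:1505.07924.

\bibitem{Ves} A.P. Veselov, Yang--Baxter maps and integrable dynamics, \emph{Phys. Lett. A} \textbf{314} (2003) 214--221.

\end{thebibliography}

\end{document}
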